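\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ERf}{\mathcal{E}^{\R,f}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\DC}{\mathrm{D}}
\newcommand{\BDC}{\mathrm{D}^b}
\newcommand{\shc}{\mathcal{C}}
\newcommand{\shk}{\mathcal{K}}
\newcommand{\shkt}{\widetilde{\mathcal{K}}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\shn}{\mathcal{N}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Rihom}{\operatorname{R\mathcal{IH}om}}
\newcommand{\Rhom}{\operatorname{R\mathcal{H}om}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tmu}{T\text{-}\mu}
\newcommand{\id}{\mathrm{id}}
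\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\colon}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\isofrom}{\xleftarrow{\ \sim\ }}

\begin{document}
\title[Tempered microlocalization and cones]
{Tempered microlocalization and operators supported in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex manifold. Guillermou proved that, away from the
zero section, the microlocalization $\mu_X\O_X^t$ of the tempered
holomorphic functions, with its action of the ring $\ERf_X$, comes from
a complex of $\ERf_X$-modules.

We give a short proof of this theorem. We represent $\mu_X\O_X^t$ by
currents supported in cones. Integral operators whose kernels are
supported in cones act on these currents and form a dg-algebra under
composition. A parametrix shows that this dg-algebra is a resolution
of $\ERf_X$.
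\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a complex manifold. The ring $\E^\R_X$ of microlocal
operators acts on $\mu hom(F,\O_X)$ by a convolution morphism
(see~\cite{KS90}). This morphism lives in the derived category of
sheaves of vector spaces, and it does not by itself produce a complex
of $\E^\R_X$-modules. Kashiwara, Schapira, Ivorra and
Waschkies~\cite{KSIW06} obtained such a complex from their
microlocalization functor for ind-sheaves, $\mu_X$, by showing that
$\mu_X\O_X$ has a single cohomology object outside the zero section.

Andronikof~\cite{A94} introduced tempered versions, $\ERf_X$ and
$\tmu hom(F,\O_X)$. The second one is given by
$\alpha\Rihom(\pi^{-1}F,\mu_X\O^t_X)$, where $\O_X^t$ is the complex of
tempered holomorphic functions. Its cohomology sheaves are
$\ERf_X$-modules (see also~\cite{P13}). Guillermou~\cite{G11} lifted
the action to the whole complex, without a vanishing theorem for
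$\mu_X\O_X^t$. To do so he constructs a quasi-injective de Rham algebra
on the subanalytic site, develops the sheaf operations for its
dg-modules, and rebuilds in that setting the functor $\mu_X$, its
functorial morphisms and the convolution. The outcome is a dg-algebra
quasi-isomorphic to $\ERf_X$ and a dg-module over it, to which he
applies a change of scalars.

\medskip

We keep his last step and obtain the dg-algebra directly. Near a point
$(x_0,\xi_0)$ of $\dot T^*X$ we consider the operators on the Dolbeault
complex
$$
(ku)(y)=\int_{y'} k(y,y')\wedge u(y'),
\qquad
\supp k\subset\{\langle y-y',\xi_0\rangle\geq\eps|y-y'|\},
$$
which can be applied to distributions. Their germs form a sheaf of
dg-algebras $\shk$. The product is the composition of operators, so
there is no homotopy to control. The complex $\mu_X\O^t_X$ is
represented by tempered currents $u(y;x,\xi)$ supported in cones
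$\langle y-x,\xi\rangle\geq\eps|y-x|$, and $\shk$ acts on them by the
same formula. Tempered currents are already quasi-injective, so no new
resolution is needed.

It remains to compare $\shk$ with $\ERf_X$. The algebra $\shk$ also acts
on a complex representing $\ERf_X$, and a parametrix shows that
$k\mapsto k\cdot 1$ is a quasi-isomorphism. The convolution, written
$*$ for the moment, commutes with $\shk$, because it does not touch the
variable in which $\shk$ operates. Hence
$$
(k\cdot 1)*u=k\cdot(1*u)=k\cdot u .
$$
This identifies both the products and the actions. We thus recover the
main theorem of~\cite{G11} (see Theorem~\ref{thm:main}).

\begin{theorem}\label{thm:intro}
Over $\dot T^*X$ there is an object $\O^\mu_X\in\BDC(\beta\ERf_X)$ whose
underlying complex of ind-sheaves is isomorphic to $\mu_X\O^t_X$. For
every $F\in\DC^-(\I(\C_X))$, the object
$$
\alpha\Rihom(\pi^{-1}F,\O^\mu_X)\in\DC(\ERf_X)
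$$
is isomorphic in $\DC(\C_{\dot T^*X})$ to $\tmu hom(F,\O_X)$, by an
isomorphism which commutes with the actions of $\ERf_X$.
\end{theorem}

The idea of letting microlocal operators act through kernels supported
in proper cones is classical; it is developed for cohomology classes
in~\cite[\S3]{KS79}. Komori~\cite{Ko22} uses \v Cech--Dolbeault
representatives of such classes to study symbols. Our regularity
condition on kernels is the semi-regularity of Schwartz~\cite{S52}.
From the literature we use the formalism of subanalytic sheaves, the
Poincar\'e lemma for tempered currents, and the constructions
of~\cite{A94,KSIW06} which enter the statement. They are recalled in
sections~\ref{sec:sa} and~\ref{sec:mu}. We refer to~\cite{G11} for
definitions only.

\section{Notations}
The manifold $X$ is assumed connected, of complex dimension $n\geq1$ and
real dimension $d=2n$. We let $P=\dot T^*X$ be the complement of the
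zero section in $T^*X$, $\pi\cl P\to X$ the projection, and $\Delta$,
$\Delta_P$ the diagonals of $X\times X$, $P\times P$. The bracket
$\langle\cdot,\cdot\rangle$ is the real pairing of vectors and covectors.

To treat together the product of $\ERf_X$ and its action, we set
$$
(X_1,P_1)=(X_2,P_2)=(X,P),
\qquad
(X_3,P_3)=(X,P)\ \text{ or }\ (\mathrm{pt},\mathrm{pt}).
$$
The complex and real dimensions of $X_i$ are $n_i$ and $d_i$. We set
$\X_i=X_i\times P_i$. In a chart, a point of $\X_i$ is written
$(y_i;x_i,\xi_i)$, and $v_i=y_i-x_i$. A double index $ij$ is one of
$12$, $23$, $13$.

On a product of manifolds, $q^N$ is the projection which forgets the
factor $N$. \emph{Inverse images by projections are not written.} For
example, the composition of kernels on $P_1\times P_2$ and
$P_2\times P_3$ is $K\circ L=Rq^{P_2}_{!!}(K\otimes L)$. All the
manifolds over which we integrate are oriented and of even dimension.

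\section{dg-algebras}
We need the following standard change of scalars
(compare~\cite[\S10]{BL94}).

\begin{lemma}\label{lem:dg}
On a site, let $R\to R'$ be a quasi-isomorphism of sheaves of
dg-algebras over $\C$, with $R'$ placed in degree $0$. Let $\shm$ be a
dg-$R$-module with bounded cohomology. Then $\shm$ is related by
$R$-linear quasi-isomorphisms to a bounded complex of $R'$-modules.
\end{lemma}
\begin{proof}
For a right dg-$R$-module $N$, consider the bar complex
$\mathrm{Bar}(N)=\bigoplus_{r\geq0}N\otimes R^{\otimes r}\otimes\shm[r]$.
We have $R$-linear morphisms
$\shm\leftarrow\mathrm{Bar}(R)\to\mathrm{Bar}(R')$. The first one is the
bar resolution. The second one is a quasi-isomorphism, as we see by
filtering by $r$, since $\otimes$ is exact. Finally we truncate the
complex of $R'$-modules $\mathrm{Bar}(R')$.
\end{proof}

\section{Subanalytic site and tempered currents}\label{sec:sa}

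\subsection{Subanalytic sheaves}
We refer to~\cite{KS01,P08} for this paragraph. Let $N$ be a real
analytic manifold and $\rho\cl N\to N_{sa}$ the morphism to its
subanalytic site. The functor $\rho^{-1}$ has an exact left adjoint
$\rho_!$, which commutes with $\otimes$ and with inverse images. Sheaves
on $N_{sa}$ embed into ind-sheaves by an exact functor $I_\tau$. It
commutes with $\otimes$, $f^{-1}$, $Rf_{!!}$ and $R\Gamma_S$ for $S$
subanalytic, and it turns $\rho^{-1}$, $\rho_!$ into $\alpha$, $\beta$.
We therefore work on subanalytic sites until the last proof.

For a closed subanalytic set $Z$, the sheaf $\rho_!\C_Z\otimes G$ is the
sheaf of germs of $G$ along $Z$:
\begin{equation}\label{eq:germs}
\rho_!\C_Z\otimes G\simeq
G\Big/\varinjlim_{S\cap Z=\emptyset}\Gamma_SG,
\qquad\text{$S$ closed subanalytic.}
\end{equation}
A morphism is invertible if it becomes so after tensor product with
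$\rho_!\C_{\{z\}}$, for every $z\in N$.

A sheaf is quasi-injective if its restriction maps between relatively
compact subanalytic open sets are onto. Such sheaves are acyclic for the
sections on these open sets, for $\Gamma_S$ and for $f_{!!}$. They are
stable by $\Gamma_S$, by $f_{!!}$, by filtrant inductive limits, and by
quotient by a quasi-injective subsheaf.

\subsection{Tempered currents}\label{sec:currents}
A current on a relatively compact subanalytic open set is tempered if it
extends to the whole manifold. Tempered currents form a quasi-injective
sheaf, stable by product with tempered $C^\infty$ forms. We set
$$
A_{ij}=\O^{t(0,n_j)}_{X_i\times X_j}[n_j],
$$
so that $A_{13}=\O^t_X$ when $X_3$ is a point. For an oriented real
analytic manifold $T$, let $\shc_{ij}^T$ be the complex of tempered
currents on $X_i\times X_j\times T$ of type $(0,\cdot)$ on $X_i$ and
$(n_j,\cdot)$ on $X_j$. Its differential is $\bar\partial+d_T$ and it is
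graded by the total degree minus $d_j$. We omit $T$ when it is a point,
and we let $\Omega_{ij}\subset\shc_{ij}$ be the subcomplex of tempered
$C^\infty$ forms. We use two known facts.
\begin{itemize}
\item[(a)] Both $\Omega_{ij}$ and $\shc_{ij}$ represent $A_{ij}$
(\cite[Chapter~7]{KS01}).
\item[(b)] The inclusion $\shc_{ij}\to\shc_{ij}^T$ is a
quasi-isomorphism on $X_i\times X_j\times T$. The integration of
currents along $T$, possibly with further parameters, represents the
trace morphism $Rq^T_{!!}A_{ij}[\dim T]\to A_{ij}$
(\cite[Theorem~2.5.6]{KS16}, applied to a projection).
\end{itemize}
On forms of type $(n,\cdot)$ on $X_2$ the operator $\bar\partial$ is the
de Rham differential. Hence the wedge product is a morphism of complexes
$\Omega_{12}\otimes\Omega_{23}\to\shc_{13}^{X_2}[d]$. It represents
$$
w\cl A_{12}\otimes A_{23}\to A_{13}[d],
$$
the adjoint of the usual composition of tempered holomorphic kernels.
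The kernel of the identity operator is a cocycle
$\delta_\Delta\in\shc_{12}^0$ supported by $\Delta$. It defines the
fundamental class $\C_\Delta\to A_{12}$.

\section{Microlocalization functor}\label{sec:mu}
In this section we write out the objects which appear in
Theorem~\ref{thm:intro}.

\subsection{The kernel}
In $\X_i\times\X_j$ we consider the submanifold
$Z_{ij}=\{v_i=0,\ v_j=0\}$ and, in a chart,
$$
\sigma_{ij}=\langle v_i,\xi_i\rangle-\langle v_j,\xi_j\rangle,
\qquad
S_{ij}^\eps=\{\sigma_{ij}\geq\eps(|v_i|+|v_j|)\}.
$$
We define $U_{ij}^\eps$ by the strict inequality. We call a subset
\emph{positive} if, near each point of $Z_{ij}$, it is contained in
$S_{ij}^\eps$ for some $\eps>0$. This does not depend on the chart. The
condition at a given point is also unchanged if we \emph{freeze the
covectors}, that is, if we replace $\xi_i,\xi_j$ in $\sigma_{ij}$ by
their values at this point. We set
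$$
\ell_{ij}=\rho_!\C_{Z_{ij}}\otimes\varinjlim_U\C_U
\ \subset\ \rho_!\C_{Z_{ij}},
\qquad\text{$U$ positive, open and subanalytic.}
$$
In a chart it suffices to take the $U_{ij}^\eps$. Since $\xi_i\neq0$,
\cite[Proposition~1.2.11 and Corollary~1.2.13]{KSIW06} show that the
kernel of $\mu_{X_i\times X_j}$ over $P_i\times P_j$ is
$\ell_{ij}[d_i+d_j]$. (The sign in $\sigma_{ij}$ accounts for the usual
antipodal map on the second factor.) Thus
$\mu_{X_i\times X_j}A_{ij}$ is given on $P_i\times P_j$ by
$$
M_{ij}=Rq_{!!}^{X_i\times X_j}B_{ij},
\qquad\text{where}\quad
B_{ij}=\ell_{ij}\otimes A_{ij}[d_i+d_j].
$$
When $X_3$ is a point, $M_{13}=\mu_X\O^t_X|_P$.

\subsection{The convolution}
The convolution $c\cl M_{12}\circ M_{23}\to M_{13}$ is deduced from $w$
and from~\cite[Theorem~2.5.1]{KSIW06}; the construction is also recalled
in~\cite[\S10]{G11}. It consists of an external product, an inverse
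image by the diagonal of $X_2\times X_2$, and a direct image along
$X_2$. Apart from base change, projection formulas and the restriction
to this diagonal, these steps are morphisms between microlocalization
kernels, which do not involve the $A_{ij}$. They compose to a morphism
$Rq^{\X_2}_{!!}(\ell_{12}\otimes\ell_{23})[3d]\to\ell_{13}$. Since
$\dim\X_2=3d$, this amounts by adjunction to a morphism of sheaves
$$
m\cl\ell_{12}\otimes\ell_{23}\to\ell_{13}
\qquad\text{on $\X_1\times\X_2\times\X_3$.}
$$
Setting $q=q^{X_1\times\X_2\times X_3}$, we can therefore write $c$ as
\begin{equation}\label{eq:conv}
M_{12}\circ M_{23}\xrightarrow{c_1}Rq_{!!}(B_{12}\otimes B_{23})
\xrightarrow{c_2}Rq_{!!}B_{13}[3d]\xrightarrow{c_3}M_{13}.
\end{equation}
Here $c_1$ is the restriction to the diagonal of the two copies of the
variable $y_2$, $c_2$ is induced by $m\otimes w$, and $c_3$ is the trace
along $\X_2$.

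We can determine $m$ without following its construction. Set
$Z_{123}=Z_{12}\cap Z_{23}$. The identity
$\sigma_{13}=\sigma_{12}+\sigma_{23}$ gives, in a chart,
\begin{equation}\label{eq:cones}
S^\eps_{12}\cap S^\eps_{23}\subset S^\eps_{13},
\qquad
S^\eps_{12}\cap S^\eps_{23}\cap Z_{13}=Z_{123},
\end{equation}
and $U^\eps:=U^\eps_{12}\cap U^\eps_{23}\subset U^\eps_{13}$. Hence
$\rho_!\C_{Z_{123}}\otimes\C_{U^\eps}
=\rho_!\C_{Z_{13}}\otimes\C_{U^\eps}\subset\ell_{13}$. These inclusions
glue to a morphism $m_0\cl\ell_{12}\otimes\ell_{23}\to\ell_{13}$,
$1\otimes1\mapsto1$, whose source vanishes outside $Z_{123}$.

\begin{lemma}\label{lem:m}
The morphism $m$ is a constant multiple of $m_0$.
\end{lemma}
\begin{proof}
Near a point $z\in Z_{123}$ the sheaf $\ell_{12}\otimes\ell_{23}$ is a
quotient of $\varinjlim_\eps\C_{U^\eps}$. The germ at $z$ of a morphism
$\C_{U^\eps}\to\ell_{13}\subset\rho_!\C_{Z_{13}}$ is given by a locally
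constant function on $U^\eps$. For small $\eps$, the set $U^\eps$ is a
family of non-empty open convex cones in $(v_1,v_2,v_3)$, so this
function is constant near $z$. The constant is independent of $\eps$ and
locally independent of $z$, and $Z_{123}$ is connected.
\end{proof}

\subsection{The ring and its action}\label{sec:action}
Let $D=\{x_1=x_2\}\subset P_1\times P_2$. The complex
$\rho^{-1}R\Gamma_DM_{12}$ is $\tmu hom(\C_\Delta,\O^{(0,n)}_{X\times X}[n])$.
By~\cite{A94} it is supported by $\Delta_P$ and concentrated in degree
$0$. Its restriction to $\Delta_P\simeq P$ is the sheaf
$E=\ERf_X|_P$. By adjunction we have an evaluation morphism
$$
\ev\cl\rho_!E\otimes J\to M_{12},
\qquad\text{where}\quad J=\rho_!\C_{\Delta_P}\otimes\C_D
$$
and $E$ is pulled back from $P_1$.

The morphism $J\to\C_{\Delta_P}$ induces $J\circ M_{23}\isoto M_{13}$.
Indeed, after tensor product with $\rho_!\C_{\{z\}}$ we may freeze the
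covectors. This replaces $M_{23}$ by an inverse image from
$X_2\times X_3$, and the claim reduces to the acyclicity of closed balls
in the variable $\xi_2$. Evaluation followed by convolution now gives
\begin{equation}\label{eq:action}
a\cl\rho_!E\otimes M_{13}\isofrom(\rho_!E\otimes J)\circ M_{23}
\xrightarrow{\ev}M_{12}\circ M_{23}\xrightarrow{c}M_{13}.
\end{equation}
For $X_3=X$, the morphism induced by $a$ on $\rho^{-1}R\Gamma_DM_{13}$
is the product of the ring $E$. Its unit is the image of the generator
of $\mu hom(\C_\Delta,\C_\Delta)$ by the fundamental class. For
$X_3=\mathrm{pt}$, the morphism $a$ is the action of $E$ on
$\mu_X\O_X^t$, and it induces the action on
$\tmu hom(F,\O_X)=\alpha\Rihom(\pi^{-1}F,\mu_X\O^t_X)$. These are the
structures meant in Theorem~\ref{thm:intro}. (In~\cite[\S12]{G11} the
arrows are written with $R\Gamma_DM_{12}$, through which $\ev$ factors.)

\section{Resolution}
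Let $T$ be a manifold of parameters. We define positive subsets of
$\X_i\times\X_j\times T$ by the same local condition as above. For a
sheaf $G$ on the subanalytic site of this manifold we set
$$
\Gamma_+G=\rho_!\C_{Z_{ij}}\otimes\varinjlim_S\Gamma_SG,
\qquad\text{$S$ positive, closed and subanalytic.}
$$
By~\eqref{eq:germs} this is the sheaf of sections with positive support,
modulo those which vanish near $Z_{ij}$. If $G$ is quasi-injective, so
is $\Gamma_+G$. The inclusions $\C_U\otimes G\subset\Gamma_{\overline U}G$
give a morphism $\ell_{ij}\otimes G\to\Gamma_+G$.

\begin{lemma}\label{lem:res}
Let $G$ be a bounded below complex of quasi-injective sheaves which
represents the inverse image of some
$A\in\BDC(\C_{(X_i\times X_j)_{sa}})$. Then
$\ell_{ij}\otimes G\to\Gamma_+G$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
It is enough to prove that
$\C_{U_{ij}^\eps}\otimes A\isoto R\Gamma_{S_{ij}^\eps}A$ in a chart, for
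$\eps<|\xi_i|$. We use $(y;v,\xi,t)$ as coordinates. Then $A$ comes from
the variables $y$, whereas $S=S_{ij}^\eps$ comes from the other ones, and
$$
A\boxtimes R\Gamma_S\C\isoto R\Gamma_S(A\boxtimes\C).
$$
For a constructible sheaf $A$ this is~\cite[Proposition~3.4.4]{KS90}.
The general case follows by truncation and filtrant inductive limits,
with which the cohomology sheaves of both sides commute. Finally $S$ is
a topological manifold with boundary whose interior is $U_{ij}^\eps$, so
that $R\Gamma_S\C\simeq\C_{U_{ij}^\eps}$.
\end{proof}

\begin{definition}
For $j=2,3$ we define complexes of quasi-injective sheaves, on
$P_1\times\X_j\times T$ and on $P_1\times P_j$ respectively, by
$$
\shn_{1j}^T=q_{!!}^{X_1}\,\Gamma_+\shc_{1j}^{P_1\times P_j\times T}[d_1+d_j],
\qquad
\shm_{1j}=q_{!!}^{X_j}\shn_{1j}.
$$
\end{definition}
By Lemma~\ref{lem:res} and paragraph~\ref{sec:currents}, $\shn_{1j}^T$
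represents $Rq^{X_1}_{!!}B_{1j}$ and $\shm_{1j}$ represents $M_{1j}$.

\section{Operators supported in cones}
A section $k$ of $\shc_{12}$ over an open set $W\times W$ is called
\emph{regular} if $\int_{y_1}\varphi(y_1)\wedge k(y_1,y_2)$ is a
$C^\infty$ form on $W$ for every test form $\varphi$ on $W$.

\begin{definition}
For $p=(x_0,\xi_0)\in P$, we let $\shkt_p$ be the complex of germs at
$(x_0,x_0)$ of sections of $\shc_{12}$ which are supported, for some
$\eps>0$, in
$$
G^\eps=\{\langle y_1-y_2,\xi_0\rangle\geq\eps|y_1-y_2|\}.
$$
We let $\shk_p\subset\shkt_p$ be the subcomplex of germs of regular
sections.
\end{definition}
These conditions are independent of the chart and open in $p$. Hence they
define complexes of subsheaves
$\shk\subset\shkt\subset\pi^{-1}(\rho^{-1}\shc_{12}|_\Delta)$ on $P$, for
the usual topology. For example, $\delta_\Delta$ is a global section of
$\shk$.

\begin{proposition}\label{prop:K}
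The composition of operators makes $\shk$ a sheaf of dg-algebras with
unit $\delta_\Delta$. By its action in the variable $y_1$, the complex
$\shkt$ is a dg-$\shk$-module, and $\shn^T_{1j}$, $\shm_{1j}$ are
dg-$\rho_!\shk$-modules.
\end{proposition}
\begin{proof}
Let $k$ be regular on $W\times W$ and supported in $G^\eps$, where $W$ is
a coordinate ball around $x_0$. By the closed graph theorem,
$\varphi\mapsto\int\varphi\wedge k$ is continuous from test forms to
$C^\infty$ forms. The same then holds for forms depending on an
additional variable $b$. By transposition we can define
\begin{equation}\label{eq:ku}
(ku)(y_1,b)=\int_y k(y_1,y)\wedge u(y,b)
\end{equation}
for any current $u$ which vanishes for $y$ outside a compact subset of
$W$. This operation is local in $b$, and it satisfies the Leibniz rule by
Stokes' formula. If $(y_1,b)\in\supp ku$, there exists $y$ such that
$(y_1,y)\in\supp k$ and $(y,b)\in\supp u$.

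Let $b$ be the variable of $P_1\times\X_j\times T$. The sheaf
$\shn_{1j}^T$ vanishes outside $\{v_j=0\}$. We consider a point of this
set above $p$, and a subanalytic open set $V$ in a small neighborhood of
this point. After a cut-off, a section of $\shn_{1j}^T$ on $V$ is
represented by a tempered current $u$ as above, supported in
$S_{1j}^\eps$ (we decrease $\eps$ when necessary). The current $ku$ is
tempered near $Z_{1j}$, because we can apply~\eqref{eq:ku} to an
extension of $u$. Since $\xi_1$ is close to $\xi_0$, for
$(y_1,y)\in\supp k$ and $(y,b)\in\supp u$ we have
\begin{equation}\label{eq:support}
\sigma_{1j}(y_1,b)=\langle y_1-y,\xi_1\rangle+\sigma_{1j}(y,b)
\geq\eps\bigl(|y_1-y|+|y-x_1|+|v_j|\bigr).
\end{equation}
This inequality has two consequences. First, $ku$ is supported in
$S_{1j}^\eps$. Second, $|y_1-y|+|y-x_1|$ is bounded by a constant times
$|v_1|+|v_j|$, uniformly on $V$. Hence the germ of $ku$ along $Z_{1j}$
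depends only on the germ of $u$ along $Z_{1j}$ and on the germ of $k$
along $\Delta$. In particular the cut-off plays no role, and we obtain a
morphism from $\shk$ to $\rho^{-1}\mathcal{E}nd(\shn^T_{1j})$.

For $u\in\shkt_p$ we take $b=y_2$ and argue in the same way,
with~\eqref{eq:support} replaced by
$$
\langle y_1-y_2,\xi_0\rangle\geq\eps(|y_1-y|+|y-y_2|).
$$
We obtain $ku\in\shkt_p$. If $u=k'$ is regular, the transpose of $kk'$ is
the composition of the transposes of $k$ and $k'$, with a cut-off in
between. Hence $kk'$ is regular, and $(kk')u=k(k'u)$ in all the above
cases.

Thus $\shk$ is a sheaf of dg-algebras acting on $\shkt$. By adjunction
$\rho_!\shk$ acts on $\shn_{1j}^T$, and by the projection formula it acts
on $\shm_{1j}$.
\end{proof}

\begin{lemma}\label{lem:reg}
The inclusion $\shk\subset\shkt$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
We work at a point $p$ and trivialize the holomorphic $n$-forms by a
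chart. For a distribution $h$ on $\C^n$ with small compact support around
$0$, we set, coefficient by coefficient,
$$
(h\star k)(y_1,y_2)=\int h(s)\,k(y_1-s,y_2-s)\,ds .
$$
This operation preserves the condition $\supp k\subset G^\eps$. If $k$ is
regular, so is $h\star k$, because
$\int\varphi(y_1)k(y_1-s,y_2-s)\,dy_1$ is $C^\infty$ in $(s,y_2)$. If $h$
is $C^\infty$, then $h\star k$ is regular for every $k$, because
$$
\int\varphi(y_1)(h\star k)(y_1,y_2)\,dy_1
=\bigl\langle k(z_1,z_2),\,h(y_2-z_2)\,\varphi(z_1+y_2-z_2)\bigr\rangle .
$$

In the holomorphic coordinates $(y_1-y_2,\,y)$, where $y=y_2$, the
operation $\star$ is the convolution in $y$. In these coordinates, let
$\vartheta=\sum_\nu\iota_\nu\,\partial/\partial y^\nu$, where $\iota_\nu$
is the contraction with $\partial/\partial\bar y^\nu$. Then
$\bar\partial\vartheta+\vartheta\bar\partial$ is the Laplacian
$\Box=\sum_\nu\partial^2/\partial y^\nu\partial\bar y^\nu$. Cutting off a
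fundamental solution of $\Box$, we find $h$ and $r$ with arbitrarily
small supports such that $\Box h=\delta_0-r$ and $r$ is $C^\infty$. For
$k\in\shkt_p$ we obtain, near $(x_0,x_0)$,
$$
k-\bar\partial\,\vartheta(h\star k)=\vartheta(h\star\bar\partial k)+r\star k .
$$
If $\bar\partial k$ is regular, so is the right hand side (the
derivatives in $\vartheta$ can be put on $h$). Hence $\shkt_p/\shk_p$ is
acyclic.
\end{proof}

\section{Composition of kernels}
Consider two objects of the derived category on a manifold over $P_1$,
each endowed with a morphism $\rho_!\shk\otimes G\to G$. We call a
morphism between them \emph{linear} if it commutes with these two
morphisms in the derived category. By the projection formula, such
structures are preserved by inverse images and proper direct images over
$P_1$, and by tensor product with a fixed object. Base change and
restriction to a closed subset are linear.

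\begin{proposition}\label{prop:linear}
The convolution $c\cl M_{12}\circ M_{23}\to M_{13}$ is linear, where
$\shk$ acts on the source through $M_{12}$.
\end{proposition}
\begin{proof}
We examine the three arrows of~\eqref{eq:conv}, taking first the direct
image along $X_1$. This replaces $B_{12}$ by the dg-module $\shn_{12}$,
and $B_{13}$, on $\X_1\times\X_2\times\X_3$, by the dg-module
$\shn_{13}^{\X_2}$.

(i) The arrow $c_1$ is the direct image of the restriction of
$\shn_{12}\otimes B_{23}$ to a diagonal. Hence it is linear.

(ii) By Lemma~\ref{lem:m} we may replace $m$ by $m_0$ in $c_2$. We claim
that the wedge product defines a morphism of complexes
\begin{equation}\label{eq:wedge}
\Gamma_+\shc_{12}^{P_1\times P_2}\otimes(\ell_{23}\otimes\Omega_{23})
\to\Gamma_+\shc_{13}^{P_1\times P_3\times\X_2}[d],
\qquad u\otimes\omega\mapsto u\wedge\omega .
\end{equation}
The source vanishes outside $Z_{123}$. Near a point of $Z_{123}$ we
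choose representatives $u$, $\omega$ supported in $S^\eps_{12}$,
$S^\eps_{23}$. By~\eqref{eq:cones} the tempered current $u\wedge\omega$
is supported in $S_{13}^\eps$, and it vanishes near $Z_{13}$ if $u$
vanishes near $Z_{12}$ or $\omega$ vanishes near $Z_{23}$. This proves
the claim.

We compose~\eqref{eq:wedge} with the quasi-isomorphism
$\ell_{12}\otimes\Omega_{12}\to\Gamma_+\shc_{12}^{P_1\times P_2}$. The
result is the tensor product of $m_0$ and the wedge product, followed by
the quasi-isomorphism from $\ell_{13}\otimes\shc_{13}^{X_2}[d]$ to the
target. Hence~\eqref{eq:wedge} represents $m_0\otimes w$. Its direct
image along $X_1$ is, after a shift,
$$
\shn_{12}\otimes(\ell_{23}\otimes\Omega_{23})[d_2+d_3]
\to\shn_{13}^{\X_2}[3d].
$$
This is a morphism of dg-modules: since $\omega$ does not involve $y_1$,
we have $k(u\wedge\omega)=(ku)\wedge\omega$. Hence $c_2$ is linear.

(iii) By paragraph~\ref{sec:currents}~(b), the arrow $c_3$ is the direct
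image of the integration of currents
$q_{!!}^{\X_2}\shn_{13}^{\X_2}[3d]\to\shn_{13}$. It is linear because the
operation~\eqref{eq:ku} commutes with integration in the parameters.
\end{proof}

\section{$\E$-modules}
The dg-$\shk$-module $(\rho^{-1}\Gamma_D\shm_{12})|_{\Delta_P}$
represents $E$. This gives a morphism $\shk\otimes E\to E$ in
$\BDC(\C_P)$, written $k\otimes e\mapsto k\cdot e$. The morphism $\ev$ is
linear for this structure, since it is induced by the morphism of
dg-modules $\rho_!\rho^{-1}\Gamma_D\shm_{12}\otimes\C_D\to\shm_{12}$.
Using the unit of $E$ we define a morphism in $\BDC(\C_P)$,
$$
\theta\cl\shk\xrightarrow{\id\otimes1}\shk\otimes E\to E .
$$

\begin{lemma}\label{lem:theta}
The morphism $\theta$ is an isomorphism.
\end{lemma}
\begin{proof}
We redo the classical computation of the stalks of a microlocalization
(see~\cite[\S4.3]{KS90} and~\cite{A94}), keeping track of the action of
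$\shk$. We fix $p=(x_0,\xi_0)$ and we may assume $X=\C^n$. The stalk of
$\rho^{-1}\Gamma_D\shm_{12}$ at $(p,p)$ consists of the germs of sections
of $\shc_{12}^{P_1\times P_2}[2d]$, at the point of $Z_{12}$ above
$(p,p)$, which are supported in some $D\cap S_{12}^\eps$. Freezing the
covectors, we may replace these sets by
$$
Q^\eps=\{x_1=x_2,\ \
\langle y_1-y_2,\xi_0\rangle\geq\eps(|y_1-x_1|+|y_2-x_1|)\}.
$$
Let $f$ be the projection which forgets $(x_1,x_2)$, and $\Xi$ the space
of the variables $(\xi_1,\xi_2)$. On $Q^\eps$ the map $f$ is proper, with
image $G^\eps\times\Xi$ and convex fibers. Over $\{y_1=y_2\}$ these
fibers are points. Hence $Rf_{!!}\C_{Q^\eps}\simeq\C_{G^\eps\times\Xi}$.
Since $f^!=f^{-1}[2d]$, the trace gives, for any
$A\in\BDC(\C_{(X\times X)_{sa}})$,
$$
Rf_*R\Gamma_{Q^\eps}A[2d]\simeq\Rhom(Rf_{!!}\C_{Q^\eps},A)
\simeq R\Gamma_{G^\eps\times\Xi}A .
$$
The last complex is the inverse image of $R\Gamma_{G^\eps}A$. Taking
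stalks and using Lemma~\ref{lem:res}, we obtain isomorphisms, functorial
in $A$,
\begin{equation}\label{eq:stalk}
H^r(\rho^{-1}R\Gamma_D\,\mu_{X\times X}A)_{(p,p)}\simeq
\varinjlim_\eps H^r(\rho^{-1}R\Gamma_{G^\eps}A)_{(x_0,x_0)} .
\end{equation}

For $A=A_{12}$ they read $E_p\simeq H(\shkt_p)$. By
paragraph~\ref{sec:currents}~(b), this isomorphism is induced by two
quasi-isomorphisms between complexes of currents: the integration in
$(x_1,x_2)$, and the inclusion of the currents independent of
$(\xi_1,\xi_2)$. Both commute with~\eqref{eq:ku}, so the isomorphism is
$H(\shk_p)$-linear.

For $A=\C_\Delta$ and $r=0$ both sides of~\eqref{eq:stalk} are $\C$. By
functoriality with respect to the fundamental class, $1\in E_p$
corresponds to $\lambda\delta_\Delta$ for some $\lambda\in\C^\times$.
Hence $H(\theta_p)$ is identified with the map
$H(\shk_p)\to H(\shkt_p)$, $k\mapsto\lambda k\delta_\Delta=\lambda k$,
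which is bijective by Lemma~\ref{lem:reg}.
\end{proof}

\begin{proposition}\label{prop:compare}
(i) The map $H^0(\theta)\cl H^0(\shk)\to E$ is an isomorphism of sheaves
of algebras.

(ii) For $X_3=\mathrm{pt}$, the morphism
$a_\shk\cl\rho_!\shk\otimes M_{13}\to M_{13}$ defined by the dg-module
$\shm_{13}$ is equal to $a\circ(\rho_!\theta\otimes\id)$.
\end{proposition}
\begin{proof}
The three arrows in~\eqref{eq:action} are linear, the last one by
Proposition~\ref{prop:linear}. Hence $a$ is linear, where $\shk$ acts on
the source through $E$.

(i) We take $X_3=X$. The linearity of $a$ gives
$(k\cdot e)e'=k\cdot(ee')$ for germs $k$ of $H^0(\shk)$ and $e,e'$ of
$E$. Therefore
$$
\theta(k)\theta(k')=(k\cdot1)\,\theta(k')=k\cdot\theta(k')
=k\cdot(k'\cdot1)=\theta(kk').
$$
We also have $\theta(\delta_\Delta)=1$, and we conclude by
Lemma~\ref{lem:theta}.

(ii) The linearity of $a$ is an equality between two morphisms
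$\rho_!\shk\otimes\rho_!E\otimes M_{13}\to M_{13}$. We compose them with
the unit of $E$ in the middle factor. One becomes
$a\circ(\rho_!\theta\otimes\id)$. The other becomes $a_\shk$, since the
unit acts as the identity.
\end{proof}

We can now prove the following statement, which contains
Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
Over $\dot T^*X$ there exist $\O^\mu_X\in\BDC(\beta\ERf_X)$ and an
isomorphism $\O_X^\mu\simeq\mu_X\O^t_X$ in $\BDC(\I(\C_{\dot T^*X}))$
which commutes with the actions of $\beta\ERf_X$. For every
$F\in\DC^-(\I(\C_X))$ it induces an isomorphism in $\DC(\C_{\dot T^*X})$,
$$
\alpha\Rihom(\pi^{-1}F,\O^\mu_X)\simeq\tmu hom(F,\O_X),
$$
whose left hand side is an object of $\DC(\ERf_X)$ and which commutes
with the actions of $\ERf_X$.
\end{theorem}
\begin{proof}
We take $X_3=\mathrm{pt}$. The truncation $\tau_{\leq0}\shk$ is a
sub-dg-algebra of $\shk$. By Lemma~\ref{lem:theta} and
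Proposition~\ref{prop:compare}~(i), the composition
$$
\phi\cl\tau_{\leq0}\shk\to H^0(\shk)\xrightarrow{H^0(\theta)}E
$$
is a quasi-isomorphism of dg-algebras. It represents the restriction of
$\theta$, because a morphism from $\tau_{\leq0}\shk$ to a sheaf is
determined by its $H^0$. We apply Lemma~\ref{lem:dg} to $\rho_!\phi$ and
$\shm_{13}$. We obtain a bounded complex $\shm'$ of $\rho_!E$-modules and
an isomorphism $\shm'\simeq M_{13}$ which commutes with the actions of
$\rho_!\tau_{\leq0}\shk$. By Proposition~\ref{prop:compare}~(ii), and
since $\phi$ is invertible in the derived category, this isomorphism
identifies $\rho_!E\otimes\shm'\to\shm'$ with $a$. Hence
$\O^\mu_X=I_\tau\shm'$ satisfies the first assertion.

The functor $\alpha\Rihom(\pi^{-1}F,\cdot)$ sends $\BDC(\beta E)$ to
$\DC(E)$ and commutes with the forgetful functors
(\cite[Chapter~5]{KS01}). On both sides of the displayed isomorphism, the
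action of $E$ is the one induced by the action of $\beta E$ on the second
argument of $\Rihom$. The second assertion thus follows from the first.
\end{proof}

\end{document}
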